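\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\qed\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\md}{md}

\begin{document}

\title[Optimal Curvature Bounds for Shape Spaces]
{Optimal Curvature Bounds for Elastic Shape Spaces of Closed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58B20, 58D15, 53C23}
\keywords{Shape space, elastic metric, sectional curvature, Clifford algebra, Alexandrov space}

\begin{abstract}
Younes, Michor, Shah and Mumford proved that closed plane curves modulo similitudes and reparametrizations have non-negative sectional curvature for a scale invariant Sobolev metric of order one. We find the infimum of the sectional curvature for every elastic metric and in every dimension. If bending has weight $\mu$ relative to stretching, it is $-(1-\mu)/\mu^2$ for $\mu\le1$ and $-(\mu-1)/4$ for $\mu\ge1$, except that it is $-\infty$ when $\mu>4$ and the dimension is at least three. The same number is the best lower curvature bound, in the sense of Alexandrov, for the metric completion. So $\mu=1$ gives non-negative curvature in all dimensions, and no other value does. For this metric we also determine all planes of zero curvature. There are none at a real analytic curve.
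\end{abstract}

\maketitle

\section*{Introduction}

The elastic metrics \cite{MSJ} measure a deformation of a curve by a weighted sum of its bending and its stretching. Up to a factor they depend on one parameter $\mu>0$, the ratio of the two weights. The value $\mu=4$ gives the square root velocity metric \cite{SKJJ}. For $\mu=1$, Younes, Michor, Shah and Mumford \cite{YMSM} identified closed plane curves modulo similitudes with a subset of a Grassmannian. They deduced that the quotient by reparametrizations has sectional curvature $\ge0$.

Needham \cite{N1} proved the analogous theorem for framed loops in $\R^3$ by means of a complex Grassmannian, of which unframed loops are a quotient \cite{N2}. These constructions rest on Hopf maps, as do the descriptions of polygon spaces in dimensions $2,3$ in \cite{HK} and $5,9$ in \cite{LL}. For other values of $\mu$, open curves are better understood than closed ones. Unparametrized open plane curves have non-negative curvature for $\mu\le 4$ \cite{BBMM}, and the distance and completion for open curves are studied in \cite{Bru,BCK}. A survey can be found in \cite{BBM}.

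Here we find the best lower curvature bound for closed curves, for all $\mu$ and all dimensions. The Grassmannian is replaced by an inequality in a Clifford algebra. Its equality case shows that the curvature in \cite{YMSM} is strictly positive except at very special curves. We also prove that the bound holds in the large, for the geodesic distance. This is not a formal consequence of the curvature formula, since shape space is incomplete and shortest paths leave it. The closest global result known to us is that of Liero, Mielke and Savar\'e on the Hellinger--Kantorovich distance \cite[Theorem 8.8]{LMS}, where there is neither a closedness constraint nor an ordering of the points.

Section 1 fixes notation and states the theorems. Sections 2 and 3 prove the basic inequality and apply it to the sectional curvature. Sections 4 and 5 reduce the distance to polygons and construct shortest paths between them. Section 6 proves the comparison theorem and shows that its constant cannot be improved.

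\section{Spaces of Curves}

\subsection{The metrics}
Let $d\ge2$ and $\mu>0$. For a smooth immersion $c:S^1\to\R^d$ we write $x=c_\theta=rv$ with $|v|=1$ and $ds=r\,d\theta$. A prime denotes the derivative in arc length. A variation $h$ of $c$ modulo translations is recorded by $u=h'$, so that the variation of $x$ is $ru$. Two such fields will always be decomposed as
$$u=pv+y,\qquad w=qv+z,\qquad y,z\perp v .$$
The scale invariant elastic metric is
$$G(u,w)=\frac1{\ell(c)}\int(pq+\mu\,y\cdot z)\,ds ,$$
where $\ell$ is the length. The scaling direction $u=v$ is orthogonal to the level sets of $\ell$. Hence immersions modulo translations and scalings are isometric to
$$\M=\{x:F(x)=(1,0)\},\qquad F(x)=\int(1,v)\,ds\in\R\times\R^d .$$
From now on we omit the factor $1/\ell$, also outside $\M$. Then $G$ is the $L^2$ metric on maps $x$ into $\R^d\setminus0$, this space carrying the cone metric (compare \cite{BCK})
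\begin{equation}\label{cone}
g=\frac{dr^2}r+\mu r|dv|^2=d\rho^2+\frac\mu4\rho^2|dv|^2,\qquad \rho=2\sqrt r .
\end{equation}

The shape space, denoted $B_i/(\mathrm{sim})$ in \cite{YMSM}, is
$$\B=\M/\big(SO(d)\times\operatorname{Diff}^+(S^1)\big).$$
A curve is \emph{regular} if its stabilizer is trivial. At regular curves the sectional curvature $k$ of $\B$ is given by O'Neill's formula \cite{ON}, as in \cite{YMSM}.

The distance $D$ between two shapes is the infimum of the lengths of paths in $\M$ joining the two orbits. For $d\ge3$ the space $\B$ is connected. For $d=2$ its components are given by the rotation index. We fix any component and let $\overline\B$ be its completion for $D$, points at distance zero being identified. It is a complete length space. Such a space has \emph{curvature $\ge k_0$ in the sense of Alexandrov} if
\begin{equation}\label{quad}
\tilde\angle\, a_1a_0a_2+\tilde\angle\, a_2a_0a_3+\tilde\angle\, a_3a_0a_1\le2\pi
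\end{equation}
for all quadruples for which these comparison angles, taken in the plane of constant curvature $k_0$, are defined \cite{BGP,AKP}. Put
$$
\kappa=\kappa(\mu,d)=\begin{cases}
-(1-\mu)/\mu^2&\text{if }\mu\le1,\\
-(\mu-1)/4&\text{if }1\le\mu\le4,\text{ or if }\mu>4\text{ and }d=2,\\
-\infty&\text{if }\mu>4\text{ and }d\ge3.
\end{cases}
$$

\begin{thm}\label{main}
Let $d\ge2$ and $\mu>0$.
\begin{enumerate}
\item The infimum of the sectional curvature of $\B$ is $\kappa(\mu,d)$.
\item For $k_0\in\R$, the space $\overline\B$ has curvature $\ge k_0$ in the sense of Alexandrov if and only if $k_0\le\kappa(\mu,d)$.
\end{enumerate}
\end{thm}

For example, the best bound for the square root velocity metric is $-3/4$ in every dimension.

For a unit vector $\nu$, let $H_\nu$ be the space of smooth fields $u$ along $c$ such that $\int u\,ds=0$,
$$u=f\,(v-\nu)\ \text{ on }\{v\ne\nu\}\text{ with $f$ locally constant},\qquad u\perp\nu\ \text{ on }\{v=\nu\}.$$
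We call a point of $c$ \emph{flat} if $v'$ vanishes there to infinite order.

\begin{thm}\label{flat}
Let $\mu=1$, $d\ge2$, and let $c$ be regular. The planes of zero curvature at $c$ are exactly those spanned by non-zero fields $u\in H_\nu$ and $w\in H_{-\nu}$, for some $\nu$, with $\int u\wedge w\,ds=0$. If $c$ has at most three flat points, in particular if $c$ is real analytic, then all sectional curvatures at $c$ are strictly positive. This fails for some curves with four flat points.
\end{thm}

\section{The Basic Inequality}

In this section we only use that $ds$ is a probability measure and that $\int v\,ds=0$. We give $\Lambda\R^d$ its usual inner product and identify bivectors with skew matrices by $\langle A,a\wedge b\rangle=Aa\cdot b$. Then $|A|^2=|Av|^2+|v\wedge A|^2$.

The curvature will be expressed through the following quantities, in which $N$ is a symmetric matrix and $\eta=y\wedge z$:
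\begin{gather*}
B(u,w)=\int\big((pq+(\mu-2)\,y\cdot z)\,v+pz+qy\big)\,ds,\\
\Delta_N=NB(u,u)\cdot B(w,w)-NB(u,w)\cdot B(u,w),\\
\Omega=\int u\wedge w\,ds,\qquad I=\int|\eta|^2ds,\\
S=\sup_{A\in\Lambda^2\R^d}\Big(2\Big\langle A,\Omega+\int\eta\,ds\Big\rangle-\int|Av|^2ds\Big)\ge0 .
\end{gather*}
For $0\le\beta\le1$ we also set
$$\Theta_\beta=\Omega+\beta\int\eta\,ds-(1-\beta)\int v\wedge\eta\,ds\ \in\Lambda^2\R^d\oplus\Lambda^3\R^d .$$

\begin{prop}\label{basic}
Let $u,w$ be orthonormal for $G$, and let $\beta$ be the point of $[0,1]$ nearest to $\mu-1$. Let $\Pi$ be an orthogonal projection of $\R^d$, extended multiplicatively to $\Lambda\R^d$. Then
$$\Delta_\Pi\ge-\max(1,2/\mu-1)^2-|\Pi\Theta_\beta|^2 .$$
\end{prop}

\begin{demo}{Proof}
We identify $\Lambda\R^d$ with the Clifford algebra in which $a^2=|a|^2$ for vectors $a$. Left multiplication by a vector is a symmetric operator, and
$$ab=a\cdot b+a\wedge b,\qquad avb=(a\cdot v)b+(b\cdot v)a-(a\cdot b)v+a\wedge v\wedge b .$$
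With $\beta_1=\mu-1-\beta$, define
$$M(u,w)=\int\Big(u(1+v)w+\beta\,y(1-v)z+(y\cdot z)(|\beta_1|+\beta_1v)\Big)ds .$$
Sorting by degree gives
\begin{gather*}
M(u,w)=\tilde G(u,w)+B(u,w)+\Theta_\beta,\\
\tilde G(u,w)=\int\big(pq+(1+|\mu-1|)\,y\cdot z\big)\,ds .
\end{gather*}
In $M(u,u)$ and $M(w,w)$ the terms of degree $2$ and $3$ are absent.

Since $1\pm v=\frac12(1\pm v)^2$, the block operator of left multiplications
$$\begin{pmatrix}M(u,u)&M(u,w)\\M(w,u)&M(w,w)\end{pmatrix}$$
is positive semidefinite. So is its compression to the subalgebra $\Lambda(\Pi\R^d)$, whose blocks are the left multiplications by $\Pi M(\cdot,\cdot)$. Hence there are matrices $U,W$ with
$$U^TU=\Pi M(u,u),\qquad U^TW=\Pi M(u,w),\qquad W^TW=\Pi M(w,w).$$
Normalize the trace and the Hilbert--Schmidt norm by $\operatorname{tr}1=1$, so that the trace of a left multiplication is the scalar part. The scalar part of $a^2$ is $|a|^2$ if $a$ has degree $0$ or $1$, and $-|a|^2$ if $a$ has degree $2$ or $3$. We now use the trace identity which also gives the curvature of the Grassmannian in \cite[5.1]{YMSM}:
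\begin{equation}\label{trace}
\begin{aligned}
\tfrac12\|UW^T-WU^T\|^2&=\operatorname{tr}(U^TU\,W^TW)-\operatorname{tr}\big((U^TW)^2\big)\\
&=\tilde G(u,u)\tilde G(w,w)-\tilde G(u,w)^2+\Delta_\Pi+|\Pi\Theta_\beta|^2 .
\end{aligned}
\end{equation}
As $0\le\tilde G\le\max(1,2/\mu-1)\,G$, the result follows.
\end{demo}

\begin{lem}\label{theta}
For $0\le\beta\le1$ we have $|\Theta_\beta|^2\le S+(1-\beta)I$.
\end{lem}

\begin{demo}{Proof}
The left side is convex in $\beta$, so the two endpoints suffice. For $\beta=1$, take $A=\Theta_1$ in the definition of $S$ and use $|Av|\le|A|$. For $\beta=0$, take $A=\Omega$. Since $y,z\perp v$, we have $\langle\Omega,\eta\rangle=\langle v\wedge\Omega,v\wedge\eta\rangle$ and $|\eta|=|v\wedge\eta|$. Thus
$$S+I\ge|\Omega|^2+\int|v\wedge(\Omega+\eta)|^2ds\ge|\Omega|^2+\Big|\int v\wedge(\Omega+\eta)\,ds\Big|^2 .$$
The right side is $|\Theta_0|^2$ because $\int v\,ds=0$.
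\end{demo}

\section{Sectional Curvature}

\subsection{The equations of Gauss and O'Neill}\label{formula}
The connection and curvature of an $L^2$ metric are computed pointwise \cite{FG}. For \eqref{cone}, radial vectors lie in the kernel of the curvature tensor, and planes orthogonal to them have curvature $(4/\mu-1)/\rho^2$. For orthonormal $u,w$ the ambient curvature is therefore $\mu(4-\mu)I/4$.

A geodesic of $g$ satisfies $\ddot r=\frac12(\dot r^2/r+\mu r|\dot v|^2)$ and $\partial_t(r\dot v)=-r|\dot v|^2v$. Substituting in $\ddot x=\ddot rv+\dot r\dot v+\partial_t(r\dot v)$ gives
$$\operatorname{Hess}F(u,w)=\tfrac12\big(G(u,w),B(u,w)\big).$$
The gradient of $\ell$ is $v$. The gradient of $a\cdot\int v\,ds$ is $(a\cdot v)v+\mu^{-1}(a-(a\cdot v)v)$. On $\M$ the Gram matrix of these gradients is $1\oplus N^{-1}$, where from now on
$$N=\big(T+\mu^{-1}(1-T)\big)^{-1},\qquad T=\int vv^Tds .$$
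By the Gauss equation, $\M$ has curvature $\frac14(1+\Delta_N+\mu(4-\mu)I)$.

The vertical fields are $\xi=Av+(bv)'$, with $A$ skew and $b$ a function. The orthogonal projection onto them exists: the operator $b\mapsto-b''+\mu|v'|^2b$ is positive and elliptic, hence invertible, and rotations add only finitely many dimensions. Let $V$ be the squared norm of the vertical part of the bracket of horizontal extensions of $u$ and $w$. If $\xi$ is a generator of the group action and $\xi^\flat=G(\xi,\cdot)$, then $d\xi^\flat(u,w)=-G(\xi,[u,w])$. Therefore
$$V=\sup_\xi\big(2\,d\xi^\flat(u,w)-G(\xi,\xi)\big).$$
In the direction $u$, the variation of $v$ is $y$ and that of $\log r$ is $p$. For a rotation this gives $\xi^\flat(u)=\mu\int Av\cdot u\,ds$ and
\begin{equation}\label{drot}
d\xi^\flat(u,w)=\mu\int(Ay\cdot w-Az\cdot u)\,ds=\mu\Big\langle A,\Omega+\int\eta\,ds\Big\rangle .
\end{equation}
For the reparametrization $f\partial_\theta$ we have $b=rf$ and $\xi^\flat(u)=\int fr\,(\mu v_\theta\cdot y-p_\theta)\,d\theta$. So the horizontal tangent vectors of $\M$ are given by
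\begin{equation}\label{hor}
\int u\,ds=0,\quad\int p\,ds=0,\quad\int v\wedge u\,ds=0,\quad p'=\mu\,v'\cdot y .
\end{equation}
On horizontal vectors the variation of the factor $r$ does not contribute, so that for a reparametrization
\begin{equation}\label{drep}
d\xi^\flat(u,w)=\mu\int b\,(y'\cdot z-z'\cdot y)\,ds .
\end{equation}
O'Neill's formula adds $\frac34V$ to the curvature of $\M$. For orthonormal horizontal $u,w$ we obtain
\begin{equation}\label{curv}
4k=1+\Delta_N+\mu(4-\mu)I+3V,\qquad V\ge\mu S .
\end{equation}
If one divides by rotations only, the same formula holds with $V=\mu S$.

\subsection{The lower bound}\label{lower}
Let $\Pi_t$ be the projection onto the eigenspaces of $N$ with eigenvalue $>t$. Then $N=\int_0^\infty\Pi_t\,dt$ and $\Delta_N=\int_0^\infty\Delta_{\Pi_t}dt$.

Let $\mu\ge1$. Then $N\le\mu$, so Proposition \ref{basic} gives $\Delta_N\ge-\mu(1+|\Theta_\beta|^2)$. By Lemma \ref{theta} and \eqref{curv},
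$$4k\ge1-\mu+2\mu S+\mu\min(2,4-\mu)\,I .$$
Hence $k\ge\kappa$ if $\mu\le4$. The same holds for all $\mu\ge1$ if $d=2$, since then $I=0$.

Let $\mu\le1$. Then $N\le1$. Since $T\ge0$ has trace $1$, at most one of its eigenvalues exceeds $\frac12$, and so at most one eigenvalue of $N$ exceeds $2\mu$. For $t\ge2\mu$ the projection $\Pi_t$ thus has rank at most one and annihilates $\Theta_0$. It follows that $\Delta_N\ge-(2/\mu-1)^2-2\mu|\Theta_0|^2$, and
$$4k\ge1-(2/\mu-1)^2+\mu S+\mu(2-\mu)I\ge4\kappa .$$

\subsection{Examples}\label{examples}
We finish the proof of Theorem \ref{main}(1). Consider curves of length one which consist of two segments with directions $e_1$ and $-e_1$ and a remainder of small length. We choose the remainder so that the curve is regular and its tangents span $\R^d$. As its length tends to zero, $N\to\operatorname{diag}(1,\mu,\dots,\mu)$. If $u,w$ have disjoint supports, then \eqref{drot} and \eqref{drep} vanish, and
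$$4k=1+NB(u,u)\cdot B(w,w).$$

Let $\mu\le1$. Take unit fields $u,w$ parallel to $e_2$ and of mean zero, supported in the first and the second segment respectively. They satisfy \eqref{hor}, and $B(u,u)=-B(w,w)=(1-2/\mu)e_1$. So $4k\to1-(2/\mu-1)^2=4\kappa$.

Let $\mu\ge1$. Let $\Gamma$ be a long segment of direction $e_2$, continued smoothly at each end by a fixed arc which is not straight. Choose $p$ with compact support in the interior of $\Gamma$, equal to $1$ on the segment, and with $p'$ supported where $v'\ne0$. Put $u_0=pv+p'v'/(\mu|v'|^2)$. This field satisfies the last equation of \eqref{hor}. The ratio $B(u_0,u_0)/G(u_0,u_0)$ tends to $e_2$ as the segment gets longer, and it does not change when $\Gamma$ is rescaled. Let the remainder contain two translates of a small copy of $\Gamma$, and let $u$ be a multiple of $u_0$ on one and the opposite multiple on the other. Then all of \eqref{hor} holds. Define $w$ in the same way using $-\Gamma$. In the limit $B(u,u)=-B(w,w)=e_2$, and $4k\to1-\mu$.

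Let $\mu>4$ and $d\ge3$. Fix the curve and take $u=\varphi e_2$, $w=\varphi e_3$, where $\varphi$ is supported in the first segment, $\int\varphi\,ds=0$ and $\mu\int\varphi^2ds=1$. Then \eqref{drep} vanishes, while \eqref{drot} and $\Delta_N$ do not depend on $\varphi$. Since $I=\int\varphi^4ds$ is unbounded, $k$ is unbounded below. \qed

\subsection{Planes of zero curvature}
We prove Theorem \ref{flat}. Now $\mu=1$ and $N=1$. Let $Q$ be the quantity \eqref{trace} for $\Pi=1$. By \eqref{curv} and Lemma \ref{theta},
\begin{equation}\label{muone}
4k=Q-|\Theta_0|^2+3(I+V)\ge Q+2(I+V).
\end{equation}

Suppose $k=0$. Then $Q=I=V=0$, hence $\Theta_0=0$ and $\Omega=0$. Write $B_{11},B_{12},B_{22}$ for the values of $B$ on the basis $u,w$. We have $U^TU=1+B_{11}$, $W^TW=1+B_{22}$ and $U^TW=W^TU=B_{12}$. From $UW^T=WU^T$ we get
$$(1+B_{11})(1+B_{22})=|B_{12}|^2,\qquad B_{11}B_{12}=B_{12}B_{11}.$$
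Thus $B_{22}=-B_{11}$, the vectors $B_{11}$ and $B_{12}$ are parallel, and $|B_{11}|^2+|B_{12}|^2=1$. After rotating the basis we have $B(u,u)=-\nu$ and $B(w,w)=\nu$ for a unit vector $\nu$.

Now $B(u,u)=\int uvu\,ds$, and the vector $uvu=2pu-|u|^2v$ has norm $|u|^2$. So $B(u,u)=-\nu$ if and only if $2pu=|u|^2(v-\nu)$ everywhere. This says that $u=f(v-\nu)$ where $v\ne\nu$, and that $u\perp\nu$ where $v=\nu$. The last equation of \eqref{hor} reads $u'\cdot v=0$, which on the first set is $f'(1-\nu\cdot v)=0$. Hence $u\in H_\nu$. In the same way $w\in H_{-\nu}$.

Conversely, let $u\in H_\nu$ and $w\in H_{-\nu}$ be unit vectors with $\Omega=0$. Pointwise $u\cdot v=-u\cdot\nu$ and $v\wedge u=\nu\wedge u$, and $u'\cdot v=0$ on a dense set. So $u$ is horizontal, and so is $w$. Also $u\cdot w=0$ pointwise. Where $v\ne\pm\nu$, both $y$ and $z$ are locally constant multiples of $\nu-(\nu\cdot v)v$. Elsewhere one of them is zero. Hence $\eta=0$, and $y'\cdot z=z'\cdot y$ on a dense set, so $I=V=0$ and $\Theta_0=0$. Finally $\|UW^T\|^2=\operatorname{tr}((1-\nu)(1+\nu))=0$, so $Q=0$. By \eqref{muone}, $k=0$.

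Let $u\in H_\nu$. At a zero of $v-\nu$ of finite order, smoothness of $u$ forces $f$ to have the same value on both sides. If at most one zero has infinite order, $f$ is therefore constant, and $0=\int u\,ds=-f\nu$ gives $u=0$. A plane of zero curvature thus requires two flat points with tangent $\nu$ and two with tangent $-\nu$.

Four flat points can suffice. Let them bound disjoint arcs $J_+$ and $J_-$, where $J_\pm$ has tangent $\pm\nu$ at both ends and a chord parallel to $\nu$. The integrals of $v$ over $J_+$, over $J_-$ and over the rest of the curve are then parallel to $\nu$. So there are non-zero fields $f_\pm(v\mp\nu)\in H_{\pm\nu}$ with $f_\pm$ constant on $J_\pm$ and on its complement. They satisfy $\Omega=2\int f_+f_-\,v\wedge\nu\,ds=0$. \qed

\section{Spaces of Polygons}

\subsection{Lifting to the cone}
Let $\Sigma$ be the universal cover of $S^{d-1}$ with the metric $\frac\mu4|dv|^2$. The universal cover of \eqref{cone} is $C=(0,\infty)\times\Sigma$, with points $\psi=(\rho,\phi)$ and metric $d\rho^2+\rho^2d\phi^2$. The \emph{angle} between two points of $C$ is their distance in $\Sigma$. For $d\ge3$ all angles are at most $\pi\sqrt\mu/2$. For $d=2$ we have $\Sigma=\R$, and by a rotation we shall mean a translation of $\Sigma$.

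We lift $x$ to a map $\psi:[0,2\pi]\to C$. For $d=2$ it is extended to $\R$ by the deck transformation which belongs to the chosen rotation index, and reparametrizations are lifted to $\R$ as well. Deck transformations are rotations, so $D$ can be computed with lifted paths.

We use two classes of maps $\psi$: the smooth lifts and the step functions. Along a path of step functions the partition stays fixed. Both classes are dense in the same $L^2$ space for the distance
$$\delta(\psi_0,\psi_1)^2=\int\dist_C(\psi_0,\psi_1)^2d\theta .$$
Put $\err(\psi)=|F(\psi)-(1,0)|$, and call $\psi$ \emph{normalized} if $\err(\psi)=0$. In this section and the next, the constants $K$ and those implied by $O(\cdot)$ depend only on $d$ and $\mu$.

\begin{lem}\label{retr}
In each class there is a smooth retraction $R$ of $\{\err<1/K\}$ onto the normalized maps, preserving partitions, such that
$$\delta(\psi,R\psi)\le K\err(\psi),\qquad\|dR\|^2\le1+K\err(\psi).$$
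\end{lem}

\begin{demo}{Proof}
For small $\lambda\in\R^{1+d}$ let $\Phi_\lambda(x)=x+ru_\lambda$, where $u_\lambda=\grad(\lambda\cdot F)$ was computed in \ref{formula}. This is a pointwise map, smooth and homogeneous of degree one in $x$. So it lifts to $C$, moves points by $O(|\lambda|\rho)$ and has Lipschitz constant $1+O(|\lambda|)$.

For small $\err(\psi)$, the maps $\lambda\mapsto F(\Phi_\lambda\psi)$ are uniformly bounded in $C^2$. Their derivative at $0$ is the Gram matrix of the gradients, which is uniformly invertible. Hence $F(\Phi_\lambda\psi)=(1,0)$ has a unique small solution $\lambda(\psi)=O(\err(\psi))$, and $\|d\lambda\|=O(1)$. Let $R\psi=\Phi_{\lambda(\psi)}\psi$. Then
$$dR(u)=d\Phi_\lambda(u)+\partial_\lambda\Phi\cdot d\lambda(u).$$
The last term differs by $O(|\lambda|\,\|u\|)$ from the gradient of $d\lambda(u)\cdot F$ at $R\psi$, which is a normal vector. Since $dR(u)$ is tangent, taking tangential parts gives the estimate.
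\end{demo}

\subsection{Polygons}\label{polygons}
A step function with $n$ steps describes a polygon. We record it by its edges $\psi_j\in C$, absorbing the length of each parameter interval into $r$. The normalized ones form a submanifold $\M_n\subset C^n$, whose path distance we call $\dist_n$. Let $\B_n$ be the quotient by rotations of the open set on which these act freely. For $d=2$ this set is all of $\M_n$. For $d\ge3$ it contains the polygons whose edges span $\R^d$.

The computations in \ref{formula} and \ref{lower} apply, with sums for integrals and $V=\mu S$. So \emph{$\B_n$ has sectional curvature $\ge\kappa$}.

The geodesic equation of $\M_n$ is
\begin{equation}\label{geod}
\nabla_t\dot\psi_j=\grad\big(r\,\lambda(t)\cdot(1,v)\big)(\psi_j),
\end{equation}
with one multiplier $\lambda(t)$ for all $j$. It is invariant under rescaling of an edge. Hence subdividing edges in fixed proportions takes horizontal geodesics to horizontal geodesics of the same speed.

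\begin{prop}\label{dense}
Polygons represent a dense subset of $\overline\B$. For two polygons,
$$D(X,Y)=\inf\dist_n(AX_1,Y_1),$$
where $A$ runs over the rotations, $n$ is arbitrary, and $X_1,Y_1\in\M_n$ run over the subdivisions of $X,Y$ with any starting vertices.
\end{prop}

\begin{demo}{Proof}
We first show that, without the constraint, the path distance in each class is $\delta$. This is clear for step functions. For smooth $\psi_0,\psi_1$, cover the circle by finitely many intervals, on each of which there is a smooth family of paths from $\psi_0(\theta)$ to $\psi_1(\theta)$ of nearly minimal energy. Since $C$ is simply connected, neighbouring families are homotopic with fixed ends on their overlap. Carry out each homotopy across a very short $\theta$-interval. The energy involves no $\theta$-derivatives of $\psi$, so these intervals contribute arbitrarily little.

Along a short path which starts at a normalized map, $\err$ is bounded by $K$ times the length. Applying $R$, we see that in each class the path distance through normalized maps satisfies
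\begin{equation}\label{chord}
\delta\le\dist\le(1+K\delta)\,\delta\qquad\text{for small }\delta .
\end{equation}
By Lemma \ref{retr}, the normalized maps of the two classes have the same $\delta$-closure. By \eqref{chord}, both path distances extend continuously to it. The extensions agree: cut a path of one class into short pieces and apply \eqref{chord} for the other class to each piece.

Finally, smooth and piecewise linear reparametrizations approximate each other, with bounded convergence of derivatives almost everywhere. So the two orbits of a step function have the same $\delta$-closure. A piecewise linear matching of two polygons is the same as a pair of subdivisions.
\end{demo}

By \eqref{chord}, $\dist_n$ extends continuously to polygons with \emph{null edges}, that is, edges with $\rho=0$. Inserting a null edge does not change the point of $\overline\B$, because it can be given an arbitrarily short parameter interval.

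\section{Construction of Geodesics}

In this section $d=2$ or $\mu<4$. Put $\omega=5\pi/6$ if $d=2$, and $\omega=\pi\sqrt\mu/2<\pi$ if $d\ge3$. For open curves it is well known that two pieces making a large angle should not be matched: it is cheaper to shrink one and grow the other \cite{TY}, \cite[4.2]{YMSM}. Part (1) below does this under the closedness constraint. It is essential that $\ep_0$ does not depend on $n$.

\begin{prop}\label{surgery}
There is $\ep_0=\ep_0(\mu,d)>0$ with the following properties. Let $X,Y\in\M_n$ and $\dist_n(X,Y)<\ep_0$.
\begin{enumerate}
\item Let $d=2$. Replace each pair of edges $(X_j,Y_j)$ of angle $>2\pi/3$ by the two consecutive pairs $(X_j,0)$, $(0,Y_j)$. This does not increase the distance.
\item If all pairs $(X_j,Y_j)$ have angle $\le\omega$, which is automatic for $d\ge3$, then $X$ and $Y$ are joined by a minimizing geodesic of $\M_n$.
\end{enumerate}
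\end{prop}

\begin{demo}{Proof}
Consider an $H^1$ path $[0,1]\to\M_n$ from $X$ to $Y$ with energy
$$E=\sum_j\int_0^1\big(\dot\rho_j^2+\rho_j^2|\dot\phi_j|^2\big)\,dt<\ep_0^2 .$$
A \emph{modification with saving $\sigma$} replaces the path of an edge by one or two edge paths, lowers the energy by $\sigma\ge0$, and changes $F$ by $O(\sigma)$ at all times and not at all at $t=0,1$. Savings of successive modifications add up, and their total is at most $E$. If $\ep_0$ is small we can apply $R$ afterwards, and we get a path of normalized polygons with energy at most
\begin{equation}\label{save}
(E-\sigma)(1+K\sigma)\le E-\sigma/2 .
\end{equation}
We describe the modifications for one edge path $\psi=(\rho,\phi)$. Its contribution to $F$ is $\frac14\rho^2(1,v)$.

\emph{Removing bumps.} Let $m(t)=\max(\min_{[0,t]}\rho,\min_{[t,1]}\rho)$. On each component of $\{\rho>m\}$ the function $m$ is constant, and it equals $\rho$ at both ends. If the maximum $\bar\rho$ of $\rho$ on the component exceeds $2m$, replace $\rho$ by $m$ there. This saves at least $4(\bar\rho-m)^2\ge\bar\rho^2$ and changes $F$ by $O(\bar\rho^2)$. It does not change $m$ or $\min\rho$. After finitely many such steps $\rho\le2m$, and therefore
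\begin{equation}\label{green}
\rho(t)^2\min\Big(\int_0^t\rho^{-2},\int_t^1\rho^{-2}\Big)\le4 .
\end{equation}
We assume this from now on.

\emph{Proof of} (1). Say $\phi(1)-\phi(0)>2\pi/3$. Let $\chi(t)=J\int_0^t\rho^{-2}$, with the constant $J$ chosen so that $\chi(1)=\pi/2$. Replace $\psi$ by the two paths
$$(\rho\cos\chi,\ \phi-\chi),\qquad(\rho\sin\chi,\ \phi-\chi+\pi/2).$$
The first runs from $\psi(0)$ to a null edge and the second from a null edge to $\psi(1)$. Neither is null for $0<t<1$. Their joint energy density is $\dot\rho^2+\rho^2\dot\chi^2+\rho^2(\dot\phi-\dot\chi)^2$, so we save
$$2\int\rho^2\dot\chi(\dot\phi-\dot\chi)\,dt=2J\big(\phi(1)-\phi(0)-\pi/2\big)\ge J\pi/3 .$$
The change of $F$ is
$$O\big(\rho^2(\chi\cos^2\chi+(\tfrac\pi2-\chi)\sin^2\chi)\big)=O\big(\rho^2\min(\chi,\tfrac\pi2-\chi)\big),$$
which is $O(J)$ by \eqref{green}. Do this for every pair in question and apply \eqref{save}.

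\emph{Proof of} (2). We show that if $\min\rho$ is below a positive threshold, then there is a modification whose saving is above a positive threshold. Both thresholds will depend only on $\mu$, $d$ and the ends of $\psi$. By \eqref{save}, an energy minimizing sequence then stays in a compact subset of $\M_n$, and the Arzel\`a--Ascoli theorem gives (2).

Reversing time if necessary, assume $\rho(0)\ge\rho(1)=:\rho_1$. Let $t_1$ be the first time at which $\rho=\rho_1$. A small minimum of $\rho$ is attained after $t_1$. Put $\vartheta=(\pi-\omega)/2$.

Suppose that the angle between $\psi(t_1)$ and $\psi(1)$ is at most $\pi-\vartheta$. These points are then joined by a geodesic of $C$ of length at most $2\rho_1\cos(\vartheta/2)$. The length $L$ of $\psi$ on $[t_1,1]$ is at least $2(\rho_1-\min\rho)$. If $\min\rho$ is a small enough fraction of $\rho_1$, replacing this part of $\psi$ by the geodesic saves at least $L^2/K\ge\rho_1^2/K$. On $[t_1,1]$ both paths have $\rho\le2L$, so $F$ changes by $O(L^2)$.

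Otherwise $d=2$ and, say, $\phi(t_1)-\phi(1)>\omega+\vartheta$. Then also $\phi(t_1)-\phi(0)>\vartheta$. Replace $\phi$ by $\phi-\chi$, where
$$\chi(t)=\min\Big(J_0\int_0^t\rho^{-2},\ J_1\int_t^1\rho^{-2}\Big)$$
and the constants are chosen so that both entries equal $\vartheta$ at $t_1$. We save
\begin{align*}
\int\rho^2(2\dot\phi\dot\chi-\dot\chi^2)\,dt
&=\sum_{i=0}^1J_i\big(2(\phi(t_1)-\phi(i))-\vartheta\big)\ge\vartheta(J_0+J_1).
\end{align*}
By \eqref{green}, $F$ changes by $O(\rho^2\chi)=O(J_0+J_1)$. Finally $J_0\ge\vartheta\rho_1^2$, because $\rho\ge\rho_1$ on $[0,t_1]$.
\end{demo}

\section{Curvature in the Large}

\subsection{Comparison along polygon geodesics}
Suppose $\kappa>-\infty$. Let $\md$ be the solution of $\ddot h+\kappa h=1$ with $h(0)=\dot h(0)=0$. We say that a continuous function $f\ge0$ on an interval \emph{satisfies comparison} if $h=\md\circ f$ obeys $\ddot h+\kappa h\le1$ in the sense of distributions. Since $\kappa\le0$, this means that on each subinterval $h$ lies above the solution with the same end values. If $f$ is the distance from a point, along a unit speed shortest path, this is point-on-side comparison with the model plane.

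The property passes to uniform limits. By the maximum principle, $f$ has it if, near each interior point $t_0$, there is a function which has it, lies above $f$, and equals $f$ at $t_0$.

We shall use the following form of Hessian comparison. In a Riemannian manifold of curvature $\ge\kappa$, let $\gamma$ be a smooth curve of speed $\le1$. Suppose that each $\gamma(t)$ is joined to a point $X$ by a minimizing geodesic, of length $f(t)$. Then $h=\md\circ f$ satisfies
\begin{equation}\label{hess}
\ddot h+\kappa h\le1+\md'(f)\,|\nabla_t\dot\gamma| .
\end{equation}
This follows from the second variation formula along these geodesics, so completeness is not needed.

\begin{prop}\label{good}
Let $d=2$ or $\mu<4$. There is $\ep_1>0$ such that the following holds for every polygon $X$.
\begin{enumerate}
\item Let $Y$ be a polygon with $D(X,Y)<\ep_1$, and let $\tau>0$. Some $\B_n$ contains a geodesic of length at most $D(X,Y)+\tau$ whose ends are within $D$-distance $\tau$ of $X$ and $Y$.
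\item Let $\gamma$ be a unit speed geodesic of some $\B_n$. If $f(t)=D(X,\gamma(t))<\ep_1$ for all $t$, then $f$ satisfies comparison.
\end{enumerate}
\end{prop}

\begin{demo}{Proof}
Take $\ep_1<\min(\ep_0/4,\frac12\sin\frac\pi{24})$. Let $\gamma$ be as in (2), or constant, and fix $t_0$. We claim that there is a neighbourhood of $t_0$ on which, for each small $\tau>0$, one can find $m$, a point $X_\tau\in\B_m$ and a smooth curve $\gamma_\tau$ in $\B_m$ such that:
\begin{itemize}
\item[(i)] $D(X,X_\tau)\le\tau$, $D(\gamma(t),\gamma_\tau(t))\le\tau$, and $\dist_{\B_m}(X_\tau,\gamma_\tau(t_0))\le f(t_0)+\tau$;
\item[(ii)] $|\dot\gamma_\tau|\le1$ and $|\nabla_t\dot\gamma_\tau|\le\tau$;
\item[(iii)] $X_\tau$ is joined to each $\gamma_\tau(t)$ by a minimizing geodesic of $\B_m$.
\end{itemize}
Polygons whose edges span $\R^d$ are dense, so the claim for constant $\gamma$ gives (1). For (2), the functions $\dist_{\B_m}(X_\tau,\gamma_\tau(t))$ are $1$-Lipschitz and so converge uniformly along a sequence $\tau\to0$. By (i), the limit lies above $f$ and touches it at $t_0$. By (ii), (iii) and \eqref{hess}, it satisfies comparison. This gives (2).

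To prove the claim, lift $\gamma$ horizontally to $\M_n$. By Proposition \ref{dense} we may rotate and subdivide $X$, and subdivide $\gamma$ in fixed proportions, so that the distance of $X$ and $\gamma(t_0)$ in the resulting polygon space is less than $f(t_0)+\tau/2$. By \ref{polygons}, $\gamma$ is still a horizontal geodesic.

Let $d\ge3$. Before subdividing, replace $X$ by a very close polygon whose edges span $\R^d$. Call the results of the subdivision $X_\tau$ and $\gamma_\tau$. Then (i) and (ii) hold. For $|t-t_0|\le\ep_1$, choose a rotation $A$ minimizing $\dist_m(AX_\tau,\gamma_\tau(t))$. Proposition \ref{surgery}(2) gives a geodesic which realizes the distance between the two orbits. A rotation which fixes an interior point of it fixes all of it, since otherwise we would get a minimizing path with a corner (Kleiner's lemma). So rotations act freely along this geodesic, which proves (iii).

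Let $d=2$. Apply Proposition \ref{surgery}(1) to $X$ and $\gamma(t_0)$, and insert the same null edges in every $\gamma(t)$. Append three more null edges to all these polygons. This does not increase distances, since a small constant triangle can be carried along any path. Now replace all null edges by short edges which are independent of $t$, as follows. A null edge of the first kind gets the coordinate $\phi$ that its partner has at time $t_0$. The three appended edges get fixed values of $\phi$, the same in all polygons, whose directions positively span the plane. In each polygon we choose the lengths so that the new edges sum to zero and have total length $\ell_0$, and we multiply the old edge vectors by $1-\ell_0$. This defines $X_\tau$ and $\gamma_\tau$ in some $\M_m$. For small $\ell_0$, (i) holds, even with $\dist_m$ in the last inequality.

The curve $\gamma_\tau$ is horizontal and has speed $\le1$. It satisfies \eqref{geod} on the old edges and is constant on the new ones. So its acceleration differs from a normal vector by at most a constant times $\sqrt{\ell_0}$. This gives (ii).

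At time $t_0$ all corresponding edges of $X_\tau$ and $\gamma_\tau$ make angles $\le2\pi/3$. Restrict to an interval $|t-t_0|\le s\le\ep_1$ on which the coordinates $\phi_j$ of the original $\gamma$ change by at most $\pi/12$. This interval does not depend on $\tau$. On it, the angles are at most $3\pi/4$ and $\dist_m(X_\tau,\gamma_\tau(t))<3\ep_1$. Translating $\Sigma$ by $\alpha$ moves a normalized polygon by the $\delta$-distance $4\sin(\min(|\alpha|,\pi)/2)$. Hence a minimizing rotation exists and has $|\alpha|\le\pi/12$. After this rotation all angles are at most $5\pi/6=\omega$, and Proposition \ref{surgery}(2) gives (iii).
\end{demo}

\subsection{The Alexandrov inequality}
We prove the ``if'' part of Theorem \ref{main}(2), for which it is enough to take $k_0=\kappa$. First let $d=2$ or $\mu<4$. We work in an ultrapower of $\overline\B$, which contains $\overline\B$ isometrically \cite{AKP}. Its points are limits of polygons. Taking limits in Proposition \ref{good}, we see that any two points at distance $<\ep_1$ are joined by a shortest path along which the distance from any point satisfies comparison, provided this distance stays below $\ep_1$. Call such paths, and their subarcs, \emph{good}.

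For configurations of small diameter the usual arguments now apply to good paths. Comparison along two good paths from a point $o$ shows that their comparison angle at $o$ is non-increasing in both side lengths. So their angle exists and is at least every comparison angle. If $o$ is interior to a good path, comparison along it and Alexandrov's lemma show that two adjacent angles at $o$ have sum $\le\pi$.

Let $a_0,\dots,a_3$ be a quadruple of diameter $<\ep_1/10$. Choose $o$ in the interior of a good path from $a_0$ to $a_1$, and join it to $a_2$ and $a_3$ by good paths. By the triangle inequality for angles,
$$\angle a_2oa_3\le\angle a_2oa_0+\angle a_0oa_3\le2\pi-\angle a_1oa_2-\angle a_1oa_3 .$$
So \eqref{quad} holds with $o$ in place of $a_0$, and we let $o\to a_0$. The globalization theorem \cite[3.2]{BGP} says that a complete length space which satisfies \eqref{quad} in a neighbourhood of each point satisfies it for all quadruples. Thus $\overline\B$ has curvature $\ge\kappa$.

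There remains $\mu=4$, $d\ge3$. For $\mu<4$ the distances satisfy $\frac12\sqrt\mu\,D_4\le D_\mu\le D_4$, so \eqref{quad} passes to the limit $\mu\to4$. \qed

\medskip
For the converse we need lower bounds on $D$. We get them from subsolutions of a Hamilton--Jacobi equation, a device familiar from the dual description of the Hellinger--Kantorovich distance \cite{LMS}. Here $\mu$ and $d$ are arbitrary.

\begin{prop}\label{embed}
Let $X\in\M_n$ have pairwise distinct directions $v_1,\dots,v_n\in S^{d-1}$, and suppose that no element $A\ne1$ of $SO(d)$ permutes them. Then a neighbourhood of $X$ in $\B_n$ is isometrically embedded in $\overline\B$.
\end{prop}

\begin{demo}{Proof}
In this proof constants may depend on $X$. Join two points near $X$ by a shortest geodesic of $\B_n$, of length $\ep$, and lift it to a horizontal geodesic $\gamma:[0,1]\to\M_n$ near $X$. Write its velocity as $u_j=p_jv_j+y_j$. The multiplier $\lambda=(\lambda_0,\dots,\lambda_d)$ in \eqref{geod} is $O(\ep^2)$. We must show that $D(\gamma(0),\gamma(1))\ge\ep$.

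Choose smooth functions $\zeta^0_t$ on $S^{d-1}$ with value $p_j(t)$ and gradient $\mu y_j(t)$ at $v_j(t)$, such that $\zeta^0_t$ and $\partial_t\zeta^0_t$ are $O(\ep)$ in $C^3$. For a small $a>0$ put
\begin{gather*}
h_t(v)=\prod_j|v-v_j(t)|^2,\qquad\zeta_t=\zeta^0_t+a(2-t)h_t,\\
\mathcal H_t=\partial_t\zeta_t+\tfrac12\big(\zeta_t^2+\mu^{-1}|\nabla\zeta_t|^2\big)-\lambda(t)\cdot(1,v).
\end{gather*}
The function $r\zeta_t$ on $C$ has gradient $\zeta_tv+\mu^{-1}\nabla\zeta_t$, so $\dot\psi_j=\grad(r\zeta_t)$ along $\gamma$. Differentiating gives
$$\nabla_t\dot\psi_j=\grad\big(r\,\partial_t\zeta_t+\tfrac12|\grad(r\zeta_t)|^2\big).$$
By \eqref{geod}, the gradient of $r\mathcal H_t$ vanishes at $\psi_j(t)$. Thus $\mathcal H_t$ and $\nabla\mathcal H_t$ vanish at each $v_j(t)$. Moreover $\mathcal H_t+ah_t$ is $O(\ep+a^2)$ in $C^2$, and hence pointwise $O(\ep+a^2)\,h_t$. Fixing $a$ small and then taking $\ep$ small, we get $\mathcal H_t\le0$.

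Along any path of normalized polygons, with any number of edges and with velocity $u$, it follows that
\begin{align*}
\frac{d}{dt}\int\zeta_t(v)\,ds&\le\int\Big(\partial_t\zeta_t+\tfrac12\big(\zeta_t^2+\mu^{-1}|\nabla\zeta_t|^2\big)\Big)ds+\tfrac12G(u,u)\\
&\le\lambda_0(t)+\tfrac12G(u,u).
\end{align*}
Equality holds along $\gamma$. The integral $\int\zeta_t(v)\,ds$ is not affected by subdivision or by the choice of starting vertex. So the energy $E$ of a path from a subdivision of $\gamma(0)$ to a subdivision of $A\gamma(1)$ satisfies
$$\tfrac12(E-\ep^2)\ge\Psi(A)-\Psi(1),\qquad\Psi(A)=\sum_jr_j(1)\,\zeta_1(Av_j(1)),$$
where $A$ is viewed in $SO(d)$. The contribution of $\zeta_1^0$ to $\Psi$ is $O(\ep)$ in $C^2$, and it is critical at $A=1$ because $\gamma$ is horizontal. The contribution of $ah_1$ vanishes at $A=1$. By the hypothesis on $X$, it is at least a positive constant times $a|A-1|^2$, uniformly for $\gamma(1)$ near $X$. For small $\ep$ we conclude that $E\ge\ep^2$, and Proposition \ref{dense} applies.
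\end{demo}

\subsection{Optimality}
We finish the proof of Theorem \ref{main}(2). Let $k_0>\kappa$. By \ref{examples} there are a curve $c$ whose tangents span $\R^d$ and orthonormal horizontal fields $u,w$ with $k<k_0$. This inequality persists if $V$ is replaced by $\mu S$ in \eqref{curv}.

Approximate $c$ by inscribed polygons, rescaled to length one. Sample $u,w$ on their edges, project to the horizontal space and orthonormalize. All the integrals involved converge. So does $S$, because $A\mapsto\int|Av|^2ds$ is positive definite. Hence some $\B_n$ has a sectional curvature $<k_0$ at a polygon whose edges span $\R^d$.

The directions of such a polygon can be perturbed freely, since closedness can be restored by adjusting the lengths. We may therefore assume that the numbers $|v_i-v_j|$, $i<j$, are non-zero and all different. Then Proposition \ref{embed} applies. A Riemannian manifold with a sectional curvature $<k_0$ at a point contains quadruples violating \eqref{quad} arbitrarily near that point. So $\overline\B$ does not have curvature $\ge k_0$. \qed

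\end{document}
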